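\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\defined}{\triangleq}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\XClass}{\mathcal{C}}
\newcommand{\Balls}{\operatorname{Balls}}
\newcommand{\locleq}[3]{\mathrel{\Rrightarrow^{#1,#3}_{#2}}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Positive Locality, One Quantifier at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lopez proved that a first-order sentence is preserved under local elementary
embeddings exactly when it is equivalent to a positive Boolean combination of
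basic local sentences. The difficult part is to put existential local
sentences into this form. We do so with a single equivalence, a monotone form
of Gaifman's counting argument, which removes one quantifier at a time. No
clustering of witnesses and no intermediate normal form is needed.

We also give a short proof of Lopez's theorem that, on hereditary classes of
finite structures closed under disjoint unions, preservation under extensions
is a local property of the class.
\end{abstract}

\maketitle

\section{Introduction}

\topic{Preservation theorems.}
The \L{}o\'s-Tarski Theorem identifies the first-order sentences that survive
the passage to an extension with the existential ones~\cite{CK}.
Lopez~\cite{Lopez} found a local counterpart, in which the existential
sentences are replaced by the Gaifman normal forms that negate no basic local
sentence. Almost all of the work in that result goes into a syntactic
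translation. The purpose of this note is to make the translation short.

\topic{Locality.}
We fix a finite relational signature. Structures are non-empty and may be
infinite. Two elements of $A$ are \emph{adjacent} if they occur together in a
tuple of some relation, and $d$ denotes the resulting path distance. We write
$\Nb_A(\vec a,r)$ both for the set of elements at distance at most $r$ from
some entry of $\vec a$ and for the substructure it induces. A formula
$\tau(\vec x)$, with $\vec x$ non-empty, is \emph{$r$-local} if for all $A$
and $\vec a$
\[
  A\models\tau(\vec a)\iff \Nb_A(\vec a,r)\models\tau(\vec a),
\]
and it is \emph{local} if it is $r$-local for some $r$. An \emph{existential
local sentence} is a sentence $\exists\vec x.\,\tau(\vec x)$ with $\tau$
local. For $n\geq1$ we abbreviate
\[
  \exists^{\geq n}_{s}y.\,\beta(y)\;\defined\;
  \exists y_1,\dots,y_n.\ \bigwedge_{i<j}d(y_i,y_j)>2s\ \wedge\
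  \bigwedge_i\beta(y_i).
\]
When $\beta$ is $s$-local, this is a \emph{basic local sentence} of width $n$
and radius $s$. Gaifman's Theorem~\cite{Gaifman} says that every sentence is
equivalent to a Boolean combination of basic local sentences. Such a
combination is \emph{positive} if it is formed with $\wedge$ and $\vee$ only.

\subsection{Contributions}

The three theorems below are due to Lopez~\cite{Lopez}. The first two together
form the main result of that paper. We prove them without assuming any of its
lemmas.

\subsubsection{The Positive Normal Form}

\begin{theorem}[Positive Locality]\label{thm:positive}
Over any class of structures, a sentence is equivalent to an existential local
sentence if and only if it is equivalent to a positive Boolean combination of
basic local sentences.
\end{theorem}

The proof in~\cite[Section~3]{Lopez} builds on the existential locality
theorem of Grohe and W\"ohrle~\cite{GW}. It first clusters the witnesses and
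applies the Feferman-Vaught technique. This leads to \emph{asymmetric}
sentences, which ask for far apart points satisfying \emph{different} local
formulas. These are then made symmetric through a distinction between rare and
frequent witnesses, a second clustering, and an enumeration of multisets of
sets of template graphs. Bizi\`ere, Gr\"adel and Naaf~\cite[Section~6]{BGN}
have another treatment of asymmetric sentences, by induction on the number of
variables. It is valid in min-max semirings and introduces no negations. Their
route also passes through a clustering lemma.

We bypass both clustering and asymmetric sentences by leaving all variables
but one free. Suppose that we look for a point that satisfies $\beta$ and is
far from $\vec x$. It is enough to know that, for some $n$, the structure has
$n$ scattered points satisfying $\beta$ and the neighbourhood of $\vec x$ does
not. The first condition is a basic local sentence and is used positively. The
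second is negative, but it is a local formula in $\vec x$, so the negation is
harmless. This gives Lemma~\ref{lem:elim}, and Theorem~\ref{thm:positive}
follows by induction on the number of variables.

The comparison of these two counts is not new. It is the idea behind Gaifman's
own proof~\cite{Gaifman} and behind the back-and-forth proof
in~\cite[Section~2.5]{EF}. A variant that counts clusters appears in the far
quantification lemma of Dreier and Toru\'nczyk~\cite{DT}. Their criterion is
also monotone in the global count, although their theorem is stated for
arbitrary Boolean combinations. Our contribution is the observation that this
one step, written so that the global count is only bounded from below, proves
all of Theorem~\ref{thm:positive}.

\subsubsection{The Semantic Characterisation}

A map $h\colon A\to B$ is a \emph{local elementary embedding} if
$A\models\tau(\vec a)\iff B\models\tau(h(\vec a))$ for all local $\tau$ and
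all $\vec a$. We write $A\locleq{r}{q}{k}B$ if $B$ satisfies every sentence
$\exists x_1,\dots,x_k.\,\tau$ true in $A$ in which $\tau$ is $r$-local and of
quantifier rank at most $q$. The intersection of these preorders over all
$r,q\geq0$ and $k\geq1$ is denoted by $\locleq{\infty}{\infty}{\infty}$.

\begin{theorem}[Local Preservation]\label{thm:preservation}
Over the class of all structures, the following are equivalent for a
sentence~$\varphi$.
\begin{enumerate}[(a)]
\item $\varphi$ is equivalent to an existential local sentence.
\item $\varphi$ is preserved under $\locleq{r}{q}{k}$ for some finite $r,q,k$.
\item $\varphi$ is preserved under $\locleq{\infty}{\infty}{\infty}$.
\item $\varphi$ is preserved under local elementary embeddings.
\item $\varphi$ is equivalent to a positive Boolean combination of basic local
sentences.
\end{enumerate}
\end{theorem}

Apart from Theorem~\ref{thm:positive}, this needs only the classical method of
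diagrams. We apply it in Section~\ref{sec:preservation} in the same way
as~\cite{Lopez}.

\subsubsection{Finite Structures}

A class $\XClass$ is \emph{hereditary} if it is closed under induced
substructures. It \emph{satisfies preservation under extensions} if every
sentence preserved under extensions over $\XClass$ is equivalent over
$\XClass$ to an existential sentence. Let $\Balls(\XClass,r,k)$ be the class
of all $\Nb_A(\vec a,r)$ with $A\in\XClass$ and $\vec a\in A^k$.

\begin{theorem}[Local Preservation under Extensions]\label{thm:finite}
Let $\XClass$ be a hereditary class of finite structures that is closed under
disjoint unions.
\begin{enumerate}[(i)]
\item Every sentence preserved under extensions over $\XClass$ is equivalent
over $\XClass$ to an existential local sentence.
\item $\XClass$ satisfies preservation under extensions if and only if
$\Balls(\XClass,r,k)$ does for all $r\geq0$ and $k\geq1$.
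\end{enumerate}
\end{theorem}

The proof in~\cite[Section~6]{Lopez} goes through monadic second-order types
and a covering lemma for them. In Section~\ref{sec:finite} we replace these by
one greedy choice. That section is independent of the proofs of the first two
theorems.

\section{Local Formulas}\label{sec:local}

We recall two standard tools, with proofs. Note that $d(x,y)\leq r$ is
definable for each $r$. For a formula $\theta(\vec x)$, let
$\theta_{\leq r}(\vec x)$ be obtained by restricting its quantifiers to
$\Nb(\vec x,r)$. Thus $A\models\theta_{\leq r}(\vec a)$ if and only if
$\Nb_A(\vec a,r)\models\theta(\vec a)$. An $r$-local formula is equivalent to
its own relativisation, so it does not matter whether locality is defined
semantically or syntactically.

\begin{fact}[Closure properties]\label{fact:closure}\leavevmode
\begin{enumerate}[(i)]
\item If an induced substructure $M$ of $A$ contains $\Nb_A(\vec a,r)$, then
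$\Nb_M(\vec a,r)=\Nb_A(\vec a,r)$. Hence $M$ and $A$ agree on all $r$-local
formulas at $\vec a$.
\item The formulas $\theta_{\leq r}(\vec x)$ and $d(y,z)>2r$ are $r$-local.
Locality is kept under Boolean combinations, under increasing the radius, and
under adding or identifying free variables.
\item If $\theta(\vec x,\vec y)$ is $r$-local, then
$\exists\vec y\in\Nb(\vec x,t).\,\theta(\vec x,\vec y)$ is $(t+r)$-local.
\end{enumerate}
\end{fact}

\begin{proof}
The tuples that witness a path of length at most $r$ from $\vec a$ lie inside
$\Nb_A(\vec a,r)$, which proves~(i). Item~(ii) follows from~(i), because
$d(y,z)>2r$ says that $\Nb(y,r)$ and $\Nb(z,r)$ are disjoint. For~(iii),
apply~(i) to $M=\Nb_A(\vec a,t+r)$. This set contains $\Nb_A(\vec a,t)$, and
it contains $\Nb_A(\vec a\vec b,r)$ for every $\vec b$ in $\Nb_A(\vec a,t)$.
\end{proof}

The second tool is the simplest case of the Feferman-Vaught Theorem~\cite{FV}.

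\begin{fact}[Separation]\label{fact:separation}
For every $r$-local formula $\tau(\vec x,y)$ with $\vec x$ non-empty, there
are finitely many pairs of $r$-local formulas $\alpha_j(\vec x),\beta_j(y)$
such that, whenever $d(\vec a,b)>2r+1$ in a structure $A$,
\[
  A\models\tau(\vec a,b)\iff
  A\models\bigvee_j\alpha_j(\vec a)\wedge\beta_j(b).
\]
\end{fact}

\begin{proof}
Consider a disjoint union $M\uplus M'$, with $\vec a$ in $M$ and $\vec b$ in
$M'$. We claim that for each formula $\theta$, the statement
$M\uplus M'\models\theta(\vec a,\vec b)$ is a Boolean combination, independent
of the structures and tuples, of statements $M\models\alpha(\vec a)$ and
$M'\models\beta(\vec b)$. By disjunctive normal form, it is then a finite
disjunction of conjunctions of one statement of each kind.

We argue by induction on $\theta$. An atom either concerns one side only or is
false, and the connectives are immediate. For $\exists z.\,\theta$, the
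witness lies in $M$ or in $M'$. In each case, write $\theta$ in the
disjunctive form above, and move $\exists z$ into each disjunct and onto the
side that contains $z$. This proves the claim.

If $d(\vec a,b)>2r+1$, then
$\Nb_A(\vec ab,r)=\Nb_A(\vec a,r)\uplus\Nb_A(b,r)$. Apply the claim to $\tau$
and relativise the resulting formulas to radius $r$.
\end{proof}

\section{Positive Normal Form by Quantifier Elimination}\label{sec:positive}

We write $\exists^{\geq n}_s y\in\Nb(\vec x,s).\,\beta(y)$ for the formula
obtained from $\exists^{\geq n}_s y.\,\beta(y)$ by requiring all $n$ witnesses
to lie in $\Nb(\vec x,s)$. If $\beta$ is $s$-local, this formula is $2s$-local
by Fact~\ref{fact:closure}.

\begin{lemma}[Eliminating one quantifier]\label{lem:elim}
Let $\tau(\vec x,y)$ be $r$-local with $|\vec x|=k\geq1$. Let $s\defined2r+1$,
and let $\alpha_j,\beta_j$ be given by Fact~\ref{fact:separation}. Define the
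local formulas
\begin{align*}
  \nu(\vec x)&\defined\exists y\in\Nb(\vec x,3s).\,\tau(\vec x,y),\\
  \lambda_{j,n}(\vec x)&\defined\alpha_j(\vec x)\wedge
     \neg\,\exists^{\geq n}_s y\in\Nb(\vec x,s).\,\beta_j(y).
\end{align*}
Then, over all structures,
\begin{equation}\label{eq:elim}
  \exists y.\,\tau(\vec x,y)\ \equiv\ \nu(\vec x)\ \vee\
  \bigvee_j\ \bigvee_{n=1}^{k+1}
  \Bigl(\lambda_{j,n}(\vec x)\wedge\exists^{\geq n}_s y.\,\beta_j(y)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a structure $A$ and a tuple $\vec a\in A^k$.

Assume that the right-hand side holds. If $\nu(\vec a)$ holds, we are done.
Otherwise some disjunct $(j,n)$ holds. By $\lambda_{j,n}(\vec a)$, the $n$
witnesses of $\exists^{\geq n}_s y.\,\beta_j(y)$ do not all lie in
$\Nb_A(\vec a,s)$. So some $b$ satisfies $\beta_j$ and $d(\vec a,b)>s$. As
$\alpha_j(\vec a)$ holds, Fact~\ref{fact:separation} gives $\tau(\vec a,b)$.

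Assume conversely that $\tau(\vec a,b)$ holds. If $d(\vec a,b)\leq3s$, then
$\nu(\vec a)$ holds. Otherwise Fact~\ref{fact:separation} gives $j$ with
$\alpha_j(\vec a)$ and $\beta_j(b)$. Consider the subsets of $\Nb_A(\vec a,s)$
whose points satisfy $\beta_j$ and are at pairwise distance greater than $2s$.
They have at most $k$ points, since a ball of radius $s$ contains at most one.
Let $S$ be such a set of maximum size, possibly empty, and let $n=|S|+1$. Then
$\lambda_{j,n}(\vec a)$ holds by maximality. Moreover $b$ is at distance
greater than $3s-s=2s$ from every point of $S$, so $S\cup\{b\}$ witnesses
$\exists^{\geq n}_s y.\,\beta_j(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
It suffices to give translations that are valid over all structures.

Basic local sentences are existential local by Fact~\ref{fact:closure}.
Existential local sentences are closed under $\wedge$ and $\vee$: rename the
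variables apart and move the quantifiers to the front. This proves one
direction.

For the other, we use induction on the number of outer variables of an
existential local sentence. With one variable, the sentence is basic local of
width~$1$. With $k+1$ variables, \eqref{eq:elim} gives
\[
  \exists\vec x.\exists y.\,\tau\ \equiv\
  \bigl(\exists\vec x.\,\nu\bigr)\ \vee\ \bigvee_j\ \bigvee_{n=1}^{k+1}
  \Bigl(\bigl(\exists\vec x.\,\lambda_{j,n}\bigr)\wedge
  \exists^{\geq n}_s y.\,\beta_j(y)\Bigr).
\]
Each $\exists^{\geq n}_s y.\,\beta_j(y)$ is basic local, because $\beta_j$ is
$r$-local and $r\leq s$. The sentences $\exists\vec x.\,\nu$ and
$\exists\vec x.\,\lambda_{j,n}$ are existential local with $k$ outer
variables, so the induction hypothesis applies to them.
\end{proof}

\begin{example}[Two colours]
In coloured graphs, consider the sentence ``some red vertex and some blue
vertex are at distance greater than~$1$''. Here $r=0$ and $s=1$. The proof
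rewrites it as the disjunction of three cases.
\begin{itemize}
\item Some red vertex has a blue vertex at distance $2$ or $3$.
\item There is a blue vertex, and some red vertex has no blue vertex within
distance~$1$.
\item There are two blue vertices at distance greater than $2$, and there is a
red vertex.
\end{itemize}
\end{example}

\section{The Preservation Theorem}\label{sec:preservation}

\begin{proof}[Proof of Theorem~\ref{thm:preservation}]
The equivalence of (a) and (e) is Theorem~\ref{thm:positive}. The implications
$(a)\Rightarrow(b)\Rightarrow(c)$ hold by the definition of the preorders. A
local elementary embedding $A\to B$ maps witnesses of an existential local
sentence to witnesses. It therefore gives
$A\locleq{\infty}{\infty}{\infty}B$, and so $(c)\Rightarrow(d)$.

Assume (d), and let $A\models\varphi$. Add a constant $c_a$ for each $a\in A$,
and let $T$ consist of the sentences $\tau(c_{\vec a})$ with $\tau$ local and
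$A\models\tau(\vec a)$. Local formulas are closed under negation. Hence, in
any model $B$ of $T$, the map $a\mapsto c_a^B$ is a local elementary
embedding, and so $T$ entails $\varphi$. By compactness and
Fact~\ref{fact:closure}, a single $\tau(c_{\vec a})\in T$, in which the
entries of $\vec a$ are distinct, entails $\varphi$. The constants do not
occur in $\varphi$. Thus the existential local sentence
$\exists\vec x.\,\tau(\vec x)$ entails $\varphi$, and it holds in $A$.

Let $\Gamma$ be the set of existential local sentences that entail $\varphi$.
It contains $\exists x.\,x\neq x$. We have shown that
$\{\varphi\}\cup\{\neg\gamma\mid\gamma\in\Gamma\}$ has no model. By
compactness, $\varphi$ is equivalent to a finite disjunction of members of
$\Gamma$, which proves~(a).
\end{proof}

\section{Preservation under Extensions in the Finite}\label{sec:finite}

Throughout this section, $\XClass$ is a hereditary class of finite structures
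closed under disjoint unions. The next lemma uses three earlier ideas. Padding
a model with disjoint copies of its substructures is the method of Ajtai and
Gurevich~\cite{AG} and of Atserias, Dawar and Grohe~\cite{ADG}. The
distinction between rare and frequent points is used by Dawar, Grohe, Kreutzer
and Schweikardt~\cite{DGKS}. The sets $P_i$ below are those that
Lopez~\cite{Lopez} defines with a set quantifier.

\begin{lemma}[Models inside few balls]\label{lem:balls}
Let $\varphi$ be preserved under extensions over $\XClass$. There are $R$ and
$K$ such that every model $A\in\XClass$ of $\varphi$ has a tuple
$\vec a\in A^K$ with $\Nb_A(\vec a,R)\models\varphi$.
\end{lemma}

\begin{proof}
By Gaifman's Theorem, $\varphi$ is equivalent to a Boolean combination of
basic local sentences $\chi_i=\exists^{\geq n_i}_{r_i}y.\,\psi_i(y)$,
$1\leq i\leq\ell$. We may assume that $\psi_1$ is $y=y$. Put $r=\max_i r_i$,
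$n=\max_i n_i$, $s=2r+1$ and $m=\ell n$. We show that $R=\ell s+r$ and
$K=(\ell+1)m$ work.

Let $A\in\XClass$ satisfy $\varphi$. Let $P_i$ be the set of those $a\in A$
that satisfy $\psi_i$ in some induced substructure of $A$ containing $a$. By
locality, this substructure can be taken inside $\Nb_A(a,r)$. Choose a maximal
set $J\subseteq\{1,\dots,\ell\}$ such that
\[
  P\defined\bigcup_{i\in J}P_i\ \subseteq\ \Nb_A(Z,|J|s)
  \quad\text{for some $Z\subseteq A$ with $|Z|\leq|J|m$.}
\]
Such a set exists, since $J=\emptyset$ satisfies the condition.

For each $i\notin J$, pick $n$ points of $P_i$. Pick them one at a time, each
at distance greater than $s$ from $P$ and from the set $F$ of all points
picked so far. This never fails. Otherwise we would have
$P\cup P_i\subseteq\Nb_A(Z\cup F,(|J|+1)s)$ with $|F|\leq m$, contradicting
the maximality of $J$.

For each point $a\in F$, picked for the index $i$, take an induced
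substructure $M_a\subseteq\Nb_A(a,r)$ in which $a$ satisfies $\psi_i$. Let
$D=\Nb_A(P,r)$ and $E=\biguplus_{a\in F}M_a$. Either of these may be empty,
but not both, because $P_1=A$. Since $s=2r+1$, the sets $D$ and $M_a$ are
pairwise disjoint and non-adjacent in $A$. Hence $D\uplus E$ is an induced
substructure of $\Nb_A(Z\cup F,R)$.

We claim that $A\uplus E$ and $D\uplus E$ agree on every $\chi_i$. If
$i\notin J$, both satisfy it, with witnesses in distinct summands of $E$. If
$i\in J$, every point that satisfies $\psi_i$ in $A$ or in $D$ belongs to $P$,
by the definition of $P_i$. Points of $P$ have the same $r_i$-neighbourhoods
in $A$ and in $D$. So $\psi_i$ holds at the same points of $A$ and $D$, and
the same pairs of these points have disjoint $r_i$-neighbourhoods. This proves
the claim.

The structure $A\uplus E$ belongs to $\XClass$ and extends $A$, so it
satisfies $\varphi$. By the claim, so does $D\uplus E$, and hence so does its
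extension $\Nb_A(Z\cup F,R)$. Finally, $1\leq|Z\cup F|\leq K$, so $Z\cup F$
can be listed, with repetitions, as a tuple $\vec a\in A^K$.
\end{proof}

The deduction of Theorem~\ref{thm:finite} from this lemma
follows~\cite{Lopez}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\varphi$ be preserved under extensions over $\XClass$, and take $R,K$
from Lemma~\ref{lem:balls}. Over $\XClass$, the sentence $\varphi$ implies
$\exists x_1,\dots,x_K.\,\varphi_{\leq R}(\vec x)$ by the lemma. The converse
holds by heredity and preservation. This proves~(i).

Suppose in addition that $\Balls(\XClass,R,K)\subseteq\XClass$ satisfies
preservation under extensions. Then $\varphi$ is equivalent over it to an
existential sentence $\theta$. Given a model $A\in\XClass$ of $\varphi$, take
$\vec a$ from the lemma and witnesses for $\theta$ in $\Nb_A(\vec a,R)$. Let
$A'$ be induced by $\vec a$, these witnesses, and the tuples along one
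shortest path from $\vec a$ to each witness. The size of $A'$ is bounded
independently of $A$, and $A'=\Nb_{A'}(\vec a,R)$ lies in
$\Balls(\XClass,R,K)$. It satisfies $\theta$, and hence $\varphi$. So
$\varphi$ is equivalent over $\XClass$ to the existential sentence stating
that one of these finitely many structures $A'$, up to isomorphism, embeds.

Conversely, suppose that $\XClass$ satisfies preservation under extensions.
Let $\varphi$ be preserved under extensions over $\Balls(\XClass,r,k)$, and
put $\psi\defined\exists x_1,\dots,x_k.\,\varphi_{\leq r}(\vec x)$. If
$B\in\XClass$ extends $A\in\XClass$, then $\Nb_B(\vec a,r)$ extends
$\Nb_A(\vec a,r)$. So $\psi$ is preserved under extensions over $\XClass$, and
is equivalent over $\XClass$ to an existential sentence. It remains to see
that $\psi$ and $\varphi$ agree on each $A\in\Balls(\XClass,r,k)$. Here
$\varphi$ implies $\psi$ because $A=\Nb_A(\vec a,r)$ for some $\vec a\in A^k$,
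and $\psi$ implies $\varphi$ by preservation.
\end{proof}

\section{Concluding Remarks}

The translation of Section~\ref{sec:positive} is effective once the radius is
given, and its parameters can be read off~\eqref{eq:elim}. Each step removes
one variable and takes the radius from $r$ to at most $3s+r=7r+3$. A sentence
$\exists x_1,\dots,x_k.\,\tau$ with $\tau$ $r$-local thus becomes a positive
combination of basic local sentences of width at most $k$ and radius at most
$7^{k-1}(r+1)$. The construction in~\cite{Lopez} allows widths quadratic in
$k$ and radii exponential in $k^2$.

Like that construction, ours places negations inside the local formulas.
Theorem~\ref{thm:positive} permits this, but the existential normal form
of~\cite{GW} and the negation-preserving normal form of~\cite{BGN} do not, and
we do not recover them. We also leave aside the counterexamples and
undecidability results of~\cite{Lopez} over finite structures.

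\end{document}
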